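\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{assumpintro}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\cD{\mathcal{D}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\bn{\mathbf{n}}
\newcommand\bmm{\mathbf{m}}
\newcommand\dist{\operatorname{dist}}
\newcommand\wt{\operatorname{wt}}
\newcommand\Circ{\mathrm{Circ}}
\newcommand\Net{\mathrm{Net}}
\newcommand\Arm{\mathrm{Arm}}
\newcommand\cst{\mathrm{cst}}
\newcommand\pcirc{p_{\mathrm{circ}}}
\newcommand\pnet{p_{\mathrm{net}}}
\newcommand\Unif{\textsc{Unif}}
\newcommand\Mon{\textsc{(Mon)}}
\newcommand\conn[1]{\xleftrightarrow{\,#1\,}}

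\begin{document}

\title[A short proof of strong RSW estimates on s-embeddings]
{A short proof of strong RSW estimates for the FK-Ising model on s-embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chelkak and Wei recently proved that, on s-embeddings with uniformly bounded geometry, macroscopic FK-Ising clusters reach an arbitrarily rough free boundary with probability bounded from below. We give a short proof of this theorem. It starts from the same input as theirs, Mahfouf's estimate for circuits in the bulk, and uses no further discrete complex analysis. The first moment bound that drives the induction of Duminil-Copin, Manolescu, and Tassion comes instead from a coarse-grained Simon--Lieb inequality, which we obtain by applying the switching lemma to two random currents that are forced to cross.
\end{abstract}

\maketitle

\section{Introduction}

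\subsection{Context and related works}\label{subsec:context}
S-embeddings, introduced by Chelkak~\cite{chelkak-icm,chelkak-semb}, encode a planar Ising model by a tiling of the plane by tangential quadrilaterals. No symmetry or periodicity is assumed. In this setting Mahfouf~\cite{mahfouf} proved the usual Russo--Seymour--Welsh (RSW) estimates: an annulus of a fixed shape contains an open circuit of the FK-Ising model with uniformly positive probability, and the same is true for dual circuits. These estimates concern the bulk. The `strong' RSW property asks for more, namely that open paths reach a free boundary, however rough it is. The difference is substantial: for the critical random cluster model on~$\mathbb{Z}^2$ with $q=4$, the former property holds and the latter is expected to fail; see~\cite[Section~1.6]{DMT}.

For the critical FK-Ising model on~$\mathbb{Z}^2$, flat free boundaries were treated by Duminil-Copin, Hongler, and Nolin~\cite{DHN}, and general ones by Chelkak, Duminil-Copin, and Hongler~\cite{CDH}. Duminil-Copin, Manolescu, and Tassion~\cite{DMT} then covered all $q\in[1;4)$ in two steps. They first use parafermionic observables to show that a cluster of size~$R$ visits, on average, at least $\cst\cdot(R/r)^\alpha$ boxes of size~$r$ at the boundary, where $\alpha>0$. An induction over scales then turns this first moment bound into a bound on the probability of reaching the boundary.

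The extension to s-embeddings was raised as a problem in~\cite{mahfouf} and achieved by Chelkak and Wei~\cite{CW}; theirs is the only proof that we know of. Most of it is devoted to the first moment. It involves special cuts of s-surfaces, a construction of many `bridge-shore' subdomains, and matching bounds for boundary one-arm probabilities. These bounds in turn require the regularity theory of s-holomorphic functions, quasiregular maps, and random walks on S-graphs.

We show that, for the FK-Ising model, the first moment bound already follows from the usual RSW estimates. Our starting point is the Simon--Lieb inequality~\cite{simon,lieb}, a classical source of lower bounds for boundary sums in arbitrary domains with free boundary conditions; see also~\cite{DT}. The new ingredient is a version of this inequality that counts mesoscopic discs rather than vertices (Proposition~\ref{prop:SL}). The other ideas come from earlier work:
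\begin{itemize}
\item the induction over scales is that of~\cite[Proposition~1.5]{DMT}, also used in~\cite{CW};
\item the switching lemma is due to~\cite{GHS,aizenman}; see~\cite{ADS} for the case of nested graphs;
\item the coupling of currents with the FK-Ising model comes from~\cite{GJ,LW,ADTW};
\item crossings of currents forced by planarity are exploited in~\cite{ADTW}, and FK crossing estimates are used to control currents in~\cite{DLQ}.
\end{itemize}
We include proofs of everything that we need from this list. Let us also mention that Wu and Yang~\cite[Lemma~2.1]{WY} recently compared free and wired connection probabilities on arbitrary finite graphs for $1<q<2$. Their constant vanishes at $q=2$, so this comparison does not cover the FK-Ising model.

\subsection{The model and the main result}\label{subsec:model}
Consider an s-embedding, that is, a tiling of~$\C$ by tangential quads $(v_0^\bullet v_0^\circ v_1^\bullet v_1^\circ)$ whose vertices are alternately black and white. Each quad carries one edge $e=(v_0^\bullet v_1^\bullet)$ of a planar graph~$G^\bullet$. We draw this edge through the center of the inscribed circle and regard paths in~$G^\bullet$ as curves. From now on, `vertex' and `edge' refer to~$G^\bullet$. If $\phi(v)$ denotes the half-angle of the quad at~$v$, the weight of~$e$ is
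\[
x_e:=\tan\tfrac12\theta_e,\qquad\text{where}\quad
\tan^2\theta_e=\frac{\sin\phi(v_0^\bullet)\sin\phi(v_1^\bullet)}{\sin\phi(v_0^\circ)\sin\phi(v_1^\circ)},\quad \theta_e\in(0;\tfrac\pi2).
\]

We identify a bounded set $U\subset\C$ with the graph formed by the vertices and edges contained in~$U$. The FK-Ising measure~$\PP^0_U$ with free boundary conditions gives a set~$\omega$ of open edges of~$U$ a probability proportional to
\begin{equation}\label{eq:FK}
2^{k(\omega)}\prod_{e\in\omega}\frac{2x_e}{1-x_e}\,,
\end{equation}
where $k(\omega)$ is the number of clusters. (The usual edge parameter is thus $p_e=2x_e/(1+x_e)$.) The \emph{boundary vertices} of~$U$ are those incident to an edge that is not contained in~$U$; identifying all of them gives the wired measure~$\PP^1_U$. We write $X\conn{V}Y$ if an open path contained in~$V$ joins a vertex of~$X$ to a vertex of~$Y$, and omit~$V$ if there is no restriction. In such events, $\partial U$ stands for the set of boundary vertices of~$U$.

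\begin{assumpintro}[\Unif]
For some $c_0>0$, the side lengths of all quads belong to $[c_0;c_0^{-1}]$ and all their half-angles are at least~$c_0$.
\end{assumpintro}

We assume \Unif\ throughout. All constants depend on~$c_0$ only, and $\cst$ denotes a positive constant that may change from line to line.

Let $B_s(z)$ be the open disc of radius~$s$ centered at~$z$, and set $B_s:=B_s(0)$ and $A_s(z):=B_s(z)\smallsetminus B_{s/2}(z)$. Denote by $\Circ(z,s)$ the event that an open circuit in~$A_s(z)$ surrounds $B_{s/2}(z)$. Its dual counterpart $\Circ^*(z,s)$ is the event that every path meeting both $B_{s/2}(z)$ and $\C\smallsetminus B_s(z)$ uses a closed edge of~$A_s(z)$. Apart from textbook properties of the random cluster model, the following theorem is the only result that we use without proof. It is also an input of~\cite{CW}.

\begin{theorem}[RSW, Mahfouf~\cite{mahfouf}]\label{thm:RSW}
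There are constants $s_0>0$ and $\pcirc\in(0;1)$ such that, for all $z\in\C$ and $s\ge s_0$,
\[
\PP^0_{A_s(z)}[\Circ(z,s)]\ge\pcirc\quad\text{and}\quad\PP^1_{A_s(z)}[\Circ^*(z,s)]\ge\pcirc\,.
\]
\end{theorem}

This is~\cite[Theorem~1.2]{mahfouf}, for the primal and the dual models, written with round annuli as in~\cite[Theorem~1.1]{CW}. (One passes from square annuli to round ones by gluing a bounded number of smaller circuits with the FKG inequality.) We increase~$s_0$ so that it exceeds the diameter of every quad, and set $R_0:=1000s_0$.

Our goal is to prove the main result of~\cite{CW}.

\begin{theorem}[{\cite[Theorem~1.2]{CW}}]\label{thm:main}
There is a constant $p_*=p_*(c_0)>0$ with the following property. If $\cD\ni0$ is a bounded simply connected domain and $R=\dist(0,\partial\cD)$, then
\begin{equation}\label{eq:main}
\PP^0_{\cD}\big[B_{R/2}\conn{B_{5R}}\partial\cD\big]\,\ge\,p_*\,.
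\end{equation}
\end{theorem}

We prove the following estimate, which implies~\eqref{eq:main} by monotonicity in the domain: for every bounded simply connected open set $\cD\ni 0$ with $R\ge R_0$,
\begin{equation}\label{eq:main-strong}
\PP^0_{\cD\cap B_{2R}}\big[B_{R/2}\leftrightarrow\partial\cD\big]\,\ge\,p_*\,.
\end{equation}

\begin{remark}\label{rem:conventions}
Lattice conventions only affect the value of~$p_*$. If $R<R_0$, the disc $B_{R/2}$ may contain no vertex, so the discs in~\eqref{eq:main} are understood to be rounded to the lattice. For any rounding that makes the event non-empty, \eqref{eq:main} then follows from the finite energy property recalled in Section~\ref{subsec:nets}. Similarly, if the curve~$\partial\cD$ passes through vertices and one requires the path to end at one of them, it is enough to open one more edge.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} yields crossing estimates in topological quadrilaterals in terms of extremal length; see~\cite[Corollary~1.3]{CW} and~\cite{DMT}. Our proof uses the s-embedding only through Theorem~\ref{thm:RSW}, the bound on the diameters of quads, and finite energy. It therefore applies to any planar FK-Ising model with these three properties.
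\end{remark}

\subsection{Organization of the paper and the idea of the proof}\label{subsec:organization}
For $a\in V\subset U$ and $b\in U\smallsetminus V$, the Simon--Lieb inequality reads
\[
\PP^0_U[a\leftrightarrow b]\,\le\,\sum_{v\in\partial V}\PP^0_V[a\leftrightarrow v]\,\PP^0_U[v\leftrightarrow b].
\]
The first factor on the right involves an arbitrary free boundary. The second is a bulk quantity, which is polynomially small by Theorem~\ref{thm:RSW}. Hence, the sum of the first factors has to be large. However, the induction over scales needs a sum over discs of radius~$r$ rather than over vertices.

To get one, we replace~$v$ by a \emph{pair} of vertices $u,v$ at distance about $\frac12r$ from each other. Suppose that a random current going from~$a$ to~$b$ comes close to their midpoint. With uniformly positive probability, it is then crossed by an independent current going from~$u$ to~$v$. The switching lemma reconnects the sources as $(a,v)$ and $(u,b)$, which gives the same two kinds of factors as above. The unknown one-arm probabilities at the four sources appear on both sides and cancel.

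Section~\ref{sec:tools} collects the tools and states two estimates for random currents. In Section~\ref{sec:induction} we deduce the first moment bound and Theorem~\ref{thm:main} from them. The two estimates are proved in Section~\ref{sec:proofs}.

\section{Nets of circuits and random currents}\label{sec:tools}

\subsection{Standard properties and nets of circuits}\label{subsec:nets}
Besides the FKG inequality, we use the following facts; see~\cite{grimmett}.
\begin{itemize}
\item \Mon\ Let $V\subset U$. Under~$\PP^0_U$, given the states of the edges not contained in~$V$, the configuration in~$V$ stochastically dominates~$\PP^0_V$ and is dominated by~$\PP^1_V$.
\item \emph{Finite energy.} Given all other edges, $e$ is open with probability at least~$x_e$. By \Unif, both~$x_e$ and the areas of quads are bounded from below. Hence, all edges in a set of bounded diameter are simultaneously open with probability bounded from below.
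\end{itemize}
For a vertex~$v$ and $s>0$, let
\[
\Arm(v,s):=\{v\conn{B_s(v)}\partial B_s(v)\},\qquad \pi_v(s):=\PP^1_{B_s(v)}[\Arm(v,s)]>0.
\]
We will not need any estimate of~$\pi_v(s)$. By \Mon, if $B_s(v)\subset U$ and an event~$E$ does not depend on the edges in~$B_s(v)$, then
\begin{equation}\label{eq:arm-upper}
\PP^0_U[\Arm(v,s)\cap E]\,\le\,\pi_v(s)\,\PP^0_U[E].
\end{equation}

The next lemma is the usual gluing of circuits. We denote by~$K^{+s}$ the open $s$-neighborhood of a set~$K$.

\begin{lemma}\label{lem:net}
There is a constant $\pnet>0$ such that the following holds. Let $s\ge s_0$ and let $K\subset\C$ be a compact set of diameter at most $10^4s$. Then, there are an increasing event $\Net(K,s)$ and a decreasing event $\Net^*(K,s)$, both determined by the edges in~$K^{+s}$, such that
\begin{enumerate}
\item[(i)] each of them has $\PP^0_U$-probability at least~$\pnet$ whenever $U\supset K^{+s}$;
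\item[(ii)] on $\Net^*(K,s)$, every cluster that meets~$K$ is contained in~$K^{+s}$;
\item[(iii)] on $\Net(K,s)$, if $K$ is connected, then all open paths of diameter at least~$2s$ that meet~$K$ belong to the same cluster.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover~$K$ by a bounded number of discs $B_{s/2}(y_j)$ with $y_j\in K$, and set $\Net(K,s):=\bigcap_j\Circ(y_j,s)$ and $\Net^*(K,s):=\bigcap_j\Circ^*(y_j,s)$. Item~(i) follows from Theorem~\ref{thm:RSW}, \Mon, and FKG, while (ii) is immediate.

For~(iii), choose an open circuit in each~$A_s(y_j)$ and keep those whose interiors are maximal for inclusion. These interiors cover~$K$ and each of them meets~$K$. If two of them overlap, then the two circuits intersect, by maximality. As $K$ is connected, the kept circuits lie in one cluster. A path of diameter at least~$2s$ that meets~$K$ meets one of the interiors but does not fit in it, so it hits this cluster.
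\end{proof}

\subsection{Two estimates for random currents}\label{subsec:currents}
A \emph{current} on~$U$ is a function~$\bn$ from the edges of~$U$ to $\{0,1,2,\ldots\}$. Its set of \emph{sources}~$\partial\bn$ consists of the vertices~$v$ for which $\sum_{e\ni v}\bn_e$ is odd. Define $J_e>0$ by $\tanh J_e=x_e$, and let
\[
\wt(\bn):=\prod_e\frac{J_e^{\bn_e}}{\bn_e!}\,,\qquad \cZ_U:=\sum_{\partial\bn=\varnothing}\wt(\bn).
\]
For distinct vertices $u,v\in U$, let $\mu^{uv}_U$ be the measure that gives mass $\wt(\bn)/\cZ_U$ to each current on~$U$ with $\partial\bn=\{u,v\}$. It is not a probability measure: its total mass is $\PP^0_U[u\leftrightarrow v]$; see Lemma~\ref{lem:coupling}. In connection events for a current, an edge is called open if $\bn_e>0$.

The first estimate says that a current can be steered along a given curve.

\begin{proposition}\label{prop:tube}
Let $s\ge s_0$ and let $\Gamma$ be a curve of diameter at most $2000s$ that joins two distinct vertices~$u$ and~$v$. If $T:=\Gamma^{+6s}\subset U$, then
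\[
\mu^{uv}_U\big[u\conn{T}v\big]\,\ge\,\cst\cdot\pi_u(4s)\pi_v(4s).
\]
\end{proposition}
\begin{proof} See Section~\ref{subsec:tube}. \end{proof}

The second one is our coarse-grained Simon--Lieb inequality.

\begin{proposition}\label{prop:SL}
Let $r\ge R_0$, $s:=r/1000$, and $B_{r/3}(z)\subset V\subset U$. Let $u$ and~$v$ be vertices closest to $z+\frac14r$ and $z-\frac14r$, respectively. Then, for all distinct vertices $a\in V$ and $b\in U$ lying outside $B_{r/3}(z)$,
\[
\mu^{ab}_U\big[a\conn{V}B_{r/8}(z)\big]\,\le\,\cst\cdot\frac{\PP^0_V[a\leftrightarrow v]}{\pi_v(4s)}\cdot\frac{\PP^0_U[u\leftrightarrow b]}{\pi_u(4s)}\,.
\]
\end{proposition}
\begin{proof} See Section~\ref{subsec:SL}. \end{proof}

\section{The first moment and the induction over scales}\label{sec:induction}

In this section we fix a bounded simply connected open set $\cD\ni0$ and write $d(z):=\dist(z,\C\smallsetminus\cD)$. We assume that $R=d(0)\ge R_0$.

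\subsection{First moment estimate}\label{subsec:first-moment}
We begin with a tube that cannot be traversed inside~$\cD$. Rotating the plane, assume that the point $R\in\R_+$ lies on~$\partial\cD$. Let $a$ and~$b$ be vertices closest to $\frac i4R$ and $-\frac i4R$, and let $\Gamma$ be the polygonal line through $a$, $\frac{5+i}4R$, $\frac{5-i}4R$, $b$, in this order. Set $t:=R/1000$ and $T:=\Gamma^{+6t}\subset B_{3R/2}$. Then,
\begin{equation}\label{eq:must-exit}
\text{every path from $a$ to $b$ in $T$ leaves $\cD$.}
\end{equation}
Indeed, $T$ misses the ray $(-\infty;R]$, while the segment $[b;a]\subset\cD$ crosses this ray once. Thus, the path and the segment form a loop that winds around the point $R\notin\cD$. Such a loop cannot lie in the simply connected set~$\cD$.

Given~$r$ with $R_0\le r\le R/100$, let
\[
\cD_r:=\{z\in B_{2R}:\ d(z)>\tfrac12r\}
\]
and let $Z$ be a maximal $\frac1{10}r$-separated subset of $\{z\in B_{3R/2}:d(z)=r\}$. For $z\in Z$, the discs $B_{R/2}$ and $B_{r/3}(z)$ are disjoint and lie in~$\cD_r$. Denote
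\[
q(z):=\PP^0_{\cD_r}\big[B_{R/2}\leftrightarrow B_{r/3}(z)\big].
\]

\begin{proposition}\label{prop:first-moment}
With $\alpha:=-\log_2(1-\pcirc)>0$, one has
\[
\sum_{z\in Z}q(z)\,\ge\,\cst\cdot(R/r)^\alpha .
\]
\end{proposition}

\begin{proof}
Let $U:=B_{2R}$ and $s:=r/1000$. By~\eqref{eq:must-exit}, a path from~$a$ to~$b$ in~$T$ contains a point at which $d=r$. Stop the path at the end of the first edge that contains such a point. The stopped path lies in~$\cD_r$ and ends in $B_{r/8}(z)$ for some $z\in Z$. Therefore, Proposition~\ref{prop:tube} gives
\begin{equation}\label{eq:union}
\cst\cdot\pi_a(4t)\pi_b(4t)\,\le\,\mu^{ab}_U\big[a\conn{T}b\big]\,\le\,\sum_{z\in Z}\mu^{ab}_U\big[a\conn{\cD_r}B_{r/8}(z)\big].
\end{equation}
We bound each term by Proposition~\ref{prop:SL} with $V=\cD_r$. Fix $z\in Z$ and let $u,v$ be as in that proposition.

The event $a\leftrightarrow v$ implies $\Arm(a,4t)$, $\Arm(v,4s)$, and $B_{R/2}\leftrightarrow B_{r/3}(z)$. The last event does not depend on the edges in $B_{4t}(a)\subset B_{R/2}$ or in $B_{4s}(v)\subset B_{r/3}(z)$. Using~\eqref{eq:arm-upper} twice, we get
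\begin{equation}\label{eq:av}
\PP^0_{\cD_r}[a\leftrightarrow v]\,\le\,\pi_a(4t)\pi_v(4s)\,q(z).
\end{equation}

Next, consider the annuli $A_{2^jr}(z)$ with $1\le j\le\log_2(R/2r)$. Since $R-r\le|z|\le\frac32R$, they lie in~$U$ and are disjoint from each other and from the discs $B_{4s}(u)$ and $B_{4t}(b)$. Each of them separates~$u$ from~$b$. The event $u\leftrightarrow b$ thus implies $\Arm(u,4s)$, $\Arm(b,4t)$, and the failure of all the events $\Circ^*(z,2^jr)$. By \Mon\ and Theorem~\ref{thm:RSW}, each failure has conditional probability at most $1-\pcirc=2^{-\alpha}$ given the edges outside the corresponding annulus. Together with~\eqref{eq:arm-upper}, this gives
\begin{equation}\label{eq:ub}
\PP^0_U[u\leftrightarrow b]\,\le\,\cst\cdot\pi_u(4s)\pi_b(4t)\,(r/R)^\alpha .
\end{equation}

Proposition~\ref{prop:SL}, \eqref{eq:av}, and~\eqref{eq:ub} show that the term of~\eqref{eq:union} indexed by~$z$ is at most $\cst\cdot\pi_a(4t)\pi_b(4t)\,(r/R)^\alpha q(z)$. It remains to divide by $\pi_a(4t)\pi_b(4t)$.
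\end{proof}

\subsection{Induction step and the proof of Theorem~\ref{thm:main}}\label{subsec:induction}
For $z\in\cD$, denote
\begin{gather*}
W(z):=\cD\cap B_{2d(z)}(z),\qquad F(z):=\big\{B_{d(z)/2}(z)\conn{W(z)}\partial\cD\big\},\\
f(z):=\PP^0_{W(z)}[F(z)].
\end{gather*}
The estimate~\eqref{eq:main-strong} says that $f(0)\ge p_*$. The next proposition is a form of the renormalization step of~\cite{DMT}: many chances to reach the boundary from a smaller scale make up for the cost of gluing.

\begin{proposition}\label{prop:step}
There are constants $\varepsilon\in(0;\frac1{100}]$ and $p'>0$ such that, for each $z\in\cD$ with $\varepsilon d(z)\ge R_0$, there is a point $w\in\cD$ with
\[
d(w)=\tfrac16\varepsilon d(z)\quad\text{and}\quad f(z)\ge\min\{f(w),p'\}.
\]
\end{proposition}

\begin{proof}
Translating the plane, assume that $z=0$. We use the notation of Section~\ref{subsec:first-moment} with $r=\varepsilon R$ and $s=r/1000$, and write $\PP:=\PP^0_{W(0)}$.

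\smallskip\noindent\emph{Choice of points.}
By comparing areas, $|Z|\le M:=(31/\varepsilon)^2$. Discard the points of~$Z$ at which $q<1/M$; this decreases the sum in Proposition~\ref{prop:first-moment} by at most~$1$. Then, repeatedly select a remaining point with the largest value of~$q$ and remove the points within distance~$3r$ of it, of which there are at most~$61^2$. We obtain $3r$-separated points $z_1,\ldots,z_n$, where $n\le M$, such that
\begin{equation}\label{eq:selected}
q(z_k)\ge\frac1M\quad\text{and}\quad\sum_{k=1}^nq(z_k)\,\ge\,\frac{\cst\cdot\varepsilon^{-\alpha}-1}{61^2}\,\ge\,\frac2{\pnet}\,.
\end{equation}
Here we fix~$\varepsilon$ small enough for the last inequality to hold. Set $p':=\pnet/(2M^2)$.

Let $w_k$ be the point with $d(w_k)=\frac16r$ on a shortest segment from~$z_k$ to~$\partial\cD$. The set $W(w_k)$ lies in $B_{7r/6}(z_k)$, and $d<\frac12r$ on it. Hence, the set
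\[
U_k:=\cD_r\cup B_r(z_k)\cup W(w_k)\subset W(0)
\]
is disjoint from $W(w_j)$ for all $j\ne k$.

\smallskip\noindent\emph{Gluing.}
Let $K_k$ be the closed disc of radius $\frac{11}{12}r$ centered at~$z_k$. It contains both $B_{r/3}(z_k)$ and $B_{r/12}(w_k)$, and $K_k^{+s}\subset B_r(z_k)$. Consider the increasing events
\[
E_k:=\big\{B_{R/2}\conn{\cD_r}B_{r/3}(z_k)\big\}\cap\Net(K_k,s),\qquad F_k:=F(w_k).
\]
The two open paths required by~$E_k$ and~$F_k$ meet~$K_k$ and have diameter at least $\frac1{12}r-s_0>2s$. Thus, $E_k\cap F_k\subset F(0)$ by Lemma~\ref{lem:net}(iii). Moreover, \Mon\ and FKG give
\begin{equation}\label{eq:EF}
\PP[E_k]\ge\pnet\,q(z_k)\quad\text{and}\quad\PP^0_{U_k}[E_k\cap F_k]\ge\pnet\,q(z_k)f(w_k).
\end{equation}

\smallskip\noindent\emph{Summation over the first success.}
We may assume that $f(0)<p'$. By FKG, $f(0)\ge\PP[E_k]\PP[F_k]\ge\pnet M^{-1}\PP[F_k]$, so that $\PP[F_k]\le1/(2M)$ for all~$k$. Therefore, the event~$Q_k$ that none of $F_1,\ldots,F_{k-1}$ occurs has probability at least~$\frac12$. This event does not depend on the edges in~$U_k$, and the events $Q_k\cap F_k$ are pairwise disjoint. Using \Mon, \eqref{eq:EF}, and~\eqref{eq:selected}, we conclude that
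\begin{align*}
f(0)\,\ge\,\sum_{k=1}^n\PP[Q_k\cap E_k\cap F_k]\,&\ge\,\frac12\sum_{k=1}^n\PP^0_{U_k}[E_k\cap F_k]\\
&\ge\,\frac{\pnet}2\sum_{k=1}^nq(z_k)f(w_k)\,\ge\,\min_k f(w_k).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Remark~\ref{rem:conventions}, it is enough to prove~\eqref{eq:main-strong} for $R\ge R_0$. Starting from the origin, apply Proposition~\ref{prop:step} as long as the current point satisfies $d\ge6R_0/\varepsilon$. We arrive at a point~$w$ such that $R_0\le d(w)<6R_0/\varepsilon$ and $f(0)\ge\min\{f(w),p'\}$.

Construct $a$, $b$, and~$T$ as in Section~\ref{subsec:first-moment}, with $w$ in place of the origin. By Proposition~\ref{prop:tube}, $T$ contains a path from~$a$ to~$b$, and by~\eqref{eq:must-exit} this path leaves~$\cD$. Hence, $F(w)$ occurs if all edges in~$W(w)$ are open. As $W(w)$ has bounded diameter, finite energy gives $f(w)\ge\cst$.
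\end{proof}

\section{Proofs of Proposition~\ref{prop:tube} and Proposition~\ref{prop:SL}}\label{sec:proofs}

Each of the two proofs rests on one classical property of random currents, which we state and prove first.

\subsection{Coupling with the FK-Ising model and the proof of Proposition~\ref{prop:tube}}\label{subsec:tube}

\begin{lemma}[cf.~\cite{GJ,LW,ADTW}]\label{lem:coupling}
The total mass of~$\mu^{uv}_U$ equals $\PP^0_U[u\leftrightarrow v]$. Moreover, for each $T\subset U$,
\[
\mu^{uv}_U\big[u\conn{T}v\big]\,\ge\,\PP^0_U\big[\,u\leftrightarrow v\ \text{and the cluster of $u$ lies in $T$}\,\big].
\]
\end{lemma}

\begin{proof}
Let $\eta$ be the set of edges on which~$\bn$ is odd. The vertices of odd degree in~$\eta$ are the sources of~$\bn$, and the currents with a given~$\eta$ have total weight $\prod_e\cosh J_e\cdot\prod_{e\in\eta}x_e$. Construct $\omega\supset\eta$ by adding each other edge~$e$ independently with probability~$x_e$. The pair $(\eta,\omega)$ then has mass
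\[
\cZ_U^{-1}\prod_e\cosh J_e\cdot\prod_{e\in\omega}x_e\prod_{e\notin\omega}(1-x_e),
\]
which does not depend on~$\eta$. If $U$ has $N$ vertices, the number of $\eta\subset\omega$ with all degrees even is $2^{|\omega|-N+k(\omega)}$. Comparing with~\eqref{eq:FK}, we see that this construction maps the probability measure $\wt(\bn)/\cZ_U$ on currents without sources to~$\PP^0_U$.

The number of $\eta\subset\omega$ whose vertices of odd degree are exactly~$u$ and~$v$ is the same if $u\leftrightarrow v$ in~$\omega$ (take the symmetric difference with a simple path), and is zero otherwise. So, the construction maps~$\mu^{uv}_U$ to the restriction of~$\PP^0_U$ to the event $u\leftrightarrow v$. This proves the first claim. The second follows because $\eta$ contains a path from~$u$ to~$v$, which is open in~$\bn$ and lies in the $\omega$-cluster of~$u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tube}]
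We first check the standard bound
\begin{equation}\label{eq:arm-lower}
\PP^0_{B_{4s}(u)}\big[u\leftrightarrow\C\smallsetminus B_{2s}(u)\big]\,\ge\,\pcirc\,\pi_u(4s).
\end{equation}
The event $\Circ(u,4s)$ has probability at least~$\pcirc$. On this event, condition on the outermost circuit that realizes it. The configuration inside this circuit has wired boundary conditions and thus dominates the restriction of $\PP^1_{B_{4s}(u)}$. Hence, $u$ is connected to the circuit with conditional probability at least~$\pi_u(4s)$, which proves~\eqref{eq:arm-lower}. The same bound holds for~$v$.

If the event in~\eqref{eq:arm-lower}, its analogue for~$v$, and $\Net(\Gamma,s)$ all occur, then $u\leftrightarrow v$ by Lemma~\ref{lem:net}(iii). Due to \Mon\ and FKG,
\begin{equation}\label{eq:uv-in-tube}
\PP^0_{\Gamma^{+4s}}[u\leftrightarrow v]\,\ge\,\pnet\,\pcirc^2\,\pi_u(4s)\pi_v(4s).
\end{equation}

Now let $K:=\{z:\dist(z,\Gamma)=5s\}$, so that $K^{+s}\subset T\smallsetminus\Gamma^{+4s}$. Since $u\notin K^{+s}$, Lemma~\ref{lem:net}(ii) shows that on $\Net^*(K,s)$ the cluster of~$u$ misses~$K$ and therefore lies in~$T$. The event $\Net^*(K,s)$ has $\PP^0_U$-probability at least~$\pnet$ and does not depend on the edges in~$\Gamma^{+4s}$. By \Mon\ and~\eqref{eq:uv-in-tube}, the right-hand side of the inequality in Lemma~\ref{lem:coupling} is at least $\pnet^2\pcirc^2\pi_u(4s)\pi_v(4s)$.
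\end{proof}

\subsection{Switching lemma and the proof of Proposition~\ref{prop:SL}}\label{subsec:SL}
We extend currents on $V\subset U$ by zero to the other edges of~$U$.

\begin{lemma}[cf.~\cite{GHS,aizenman,ADS}]\label{lem:switching}
Let $V\subset U$, and let $a,u,v\in V$ and $b\in U$ be four distinct vertices. Then,
\[
\big(\mu^{ab}_U\otimes\mu^{uv}_V\big)\big[(\bn,\bn'):\ a\conn{V}u\ \text{in}\ \bn+\bn'\big]\,\le\,\PP^0_U[u\leftrightarrow b]\;\PP^0_V[a\leftrightarrow v].
\]
\end{lemma}

\begin{proof}
Given a current~$\bmm$ on~$U$, consider the multigraph that has $\bmm_e$ labeled copies of each edge~$e$ of~$V$. Let $\nu_\bmm(X)$ be the number of subsets of its edges whose set of vertices of odd degree is~$X$. If $\bmm=\bn+\bn'$, then $\wt(\bn)\wt(\bn')=\wt(\bmm)\prod_e\binom{\bmm_e}{\bn'_e}$. Hence, the left-hand side equals
\[
\frac1{\cZ_U\cZ_V}\sum_{\partial\bmm=\{a,b,u,v\}}\wt(\bmm)\,\nu_\bmm(\{u,v\})\,\mathbf{1}\big[a\conn{V}u\ \text{in}\ \bmm\big].
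\]
If the indicator is non-zero, the multigraph contains a simple path from~$a$ to~$u$. Taking the symmetric difference with this path shows that $\nu_\bmm(\{u,v\})=\nu_\bmm(\{a,v\})$. Make this replacement and drop the indicator. By the same computation, the result is the total mass of $\mu^{ub}_U\otimes\mu^{av}_V$, which is given by Lemma~\ref{lem:coupling}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:SL}]
Let $\Gamma_\pm$ be the polygonal line through $u$, $z\pm\frac i4r$, and~$v$, and let $T_\pm:=\Gamma_\pm^{+6s}$. Both tubes lie in $B_{r/3}(z)\smallsetminus B_{r/8}(z)$, and $T_\pm$ misses the ray $z\mp i\R_+$. Thus, any two paths $\gamma_+\subset T_+$ and $\gamma_-\subset T_-$ from~$u$ to~$v$ form a loop that winds around every point of $B_{r/8}(z)$ but not around~$a$. In particular, this loop separates~$a$ from $B_{r/8}(z)$.

Fix a current~$\bn$ that contains an open path $\gamma\subset V$ from~$a$ to $B_{r/8}(z)$. By the previous paragraph, $\gamma$ cannot avoid both some~$\gamma_+$ and some~$\gamma_-$. So, for one of the two signs, $\gamma$ intersects \emph{every} path from~$u$ to~$v$ in~$T_\pm$. Since $G^\bullet$ is planar, intersecting paths share a vertex. With this choice of the sign, which depends on~$\bn$ only, Proposition~\ref{prop:tube} gives
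\[
\mu^{uv}_V\big[\bn':\ a\conn{V}u\ \text{in}\ \bn+\bn'\big]\,\ge\,\mu^{uv}_V\big[u\conn{T_\pm}v\big]\,\ge\,\cst\cdot\pi_u(4s)\pi_v(4s).
\]
We now integrate over all such~$\bn$ with respect to~$\mu^{ab}_U$ and apply Lemma~\ref{lem:switching}:
\[
\cst\cdot\pi_u(4s)\pi_v(4s)\cdot\mu^{ab}_U\big[a\conn{V}B_{r/8}(z)\big]\,\le\,\PP^0_U[u\leftrightarrow b]\;\PP^0_V[a\leftrightarrow v].\qedhere
\]
\end{proof}

\end{document}
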